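\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Rich-club ordering in weighted networks without randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weighted rich-club coefficient compares the weight shared by the strongest nodes with its average over random networks with the same strengths. This average is obtained by rewiring, or from an uncorrelated approximation that fails when hubs induce structural correlations. Here, we prove that a product formula, fixed by one scalar equation, gives all the average weights with a total absolute error of at most eight weight units, for any number of nodes and any strengths. The normalization of every club is therefore known to within four units. We also prove that the random weight of a club is distributed exactly as a sum of independent variables with values $0$, $1$ and $2$, and that it obeys a Gaussian law with closed-form parameters and an error bound uniform over all strength sequences. Rich-club ordering, multipolarization and individual alliances can thus be measured and tested from the strengths alone.
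\end{abstract}

\maketitle

\section{Introduction}

In many networks a few nodes carry a large share of all interactions. Whether these nodes seek or avoid each other is the subject of the rich-club phenomenon~\cite{Zhou}. The answer depends on a null model, because hubs meet often even when links are placed at random~\cite{Colizza}.

For weighted networks, Serrano~\cite{Serrano} proposed to split the weights into unit links and to rewire these, keeping all strengths and forbidding self-connections. She also gave an analytical normalization for the uncorrelated limit, and observed that it deteriorates for the world trade web and fails for a very broad strength distribution. Other null models followed~\cite{Opsahl,Zlatic,Milisav}, and they are also evaluated by sampling.

The closest analytical work is that of Sagarra {\it et al.}~\cite{Sagarra13,Sagarra14} and of Chodrow~\cite{Chodrow}. The former fix the strengths only on average and obtain independent Poisson weights with means of product form, a form known in statistics as quasi-independence~\cite{Goodman}. Their evidence for agreement with the rewired ensemble at finite size is numerical, with self-connections allowed. Chodrow derives moment equations from the stationarity of the rewiring and solves them approximately. His main error bounds concern a different ensemble, the uniform one, and rest on a regularity conjecture. Rigorous enumeration results and limit theorems for configuration models~\cite{Greenhill,Barbour} restrict the size of the hubs, and recent work that covers all sequences~\cite{Mehrdad} concerns the number of configurations. To our knowledge, no bound independent of the strengths was known for the error of an analytical normalization. Our work makes the following contributions:
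\begin{itemize}
\item We prove that the product formula gives the whole matrix of average weights with total error at most $8$. Subsections~\ref{s2a} and~\ref{s2b}.
\item We show that the uncorrelated approximation can instead err by a finite fraction of the total weight. Subsection~\ref{s2c}.
\item We decompose the weight of a club into independent variables, which gives explicit tail bounds. Subsection~\ref{s3a}.
\item We obtain a Gaussian law with closed-form mean and variance, and show that the error of the product formula cannot be improved from $O(1)$ to $o(1)$. Subsections~\ref{s3b} and~\ref{s3c}.
\item We give a test for each link inside a club. Section~\ref{s4}.
\end{itemize}
Section~\ref{s5} concludes. All results are analytical.

\section{Normalization of the weighted rich-club coefficient}

\subsection{Null model and product formula}\label{s2a}

Take $N$ nodes with positive integer strengths $s_i$, of even sum $S$, and let $s_1$ be the largest. Give node $i$ a set of $s_i$ stubs and choose uniformly a pairing of all stubs in which no pair lies within one node. This is the steady state of the rewiring of Ref.~\cite{Serrano}, see~\cite{Fosdick}. A weight matrix $w$ arises from $\prod_i s_i!/\prod_{i<j}w_{ij}!$ pairings, so
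\begin{equation}
P(w)=\frac{1}{Z(s)}\prod_{i<j}\frac{1}{w_{ij}!},\qquad Z(s)=[u^s]\,e^{q(u)},\qquad q(u)=\sum_{i<j}u_iu_j ,
\label{model}
\end{equation}
where $[u^s]$ extracts the coefficient of $\prod_iu_i^{s_i}$. Pairings exist if and only if $s_1\le S/2$. In the case of equality the network is a fixed star, so we assume $s_1<S/2$ throughout. Then $N\ge3$ and every link has positive probability.

For a set of nodes $R$, let $W_R$ be the total weight of the links inside $R$, each counted once. The rich-club coefficient is $\rho(s_T)=W_R^{\rm obs}/\av{W_R}$ with $R=\{i:s_i>s_T\}$. Our results hold for every $R$.

Define positive numbers $x_i$ by
\begin{equation}
x_i(X-x_i)=s_i,\qquad X=\sum_jx_j .
\label{xeq}
\end{equation}
This system reduces to one equation for $\kappa>0$,
\begin{equation}
\sum_{j\ge2}\tau_j(\kappa)=s_1,\qquad
\tau_j(\kappa)=\frac{2s_j}{1+\kappa s_1+\sqrt{(1+\kappa s_1)^2-4\kappa s_j}} .
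\label{kappa}
\end{equation}
Indeed, $\tau_j+\kappa\tau_j(s_1-\tau_j)=s_j$, so $x_1=\kappa^{-1/2}$ and $x_j=\kappa^{1/2}\tau_j$ solve Eq.~(\ref{xeq}). The square root is at least $|1-\kappa s_1|$, which makes the derivative of the denominator nonnegative. The sum in Eq.~(\ref{kappa}) thus falls monotonically from $S-s_1>s_1$ to $0$, and a root can be found by bisection. The solution of Eq.~(\ref{xeq}) is unique by Lemma~\ref{stab} below.

\begin{theorem}\label{main}
For every strength sequence,
\begin{equation}
\sum_{i<j}\big|\av{w_{ij}}-x_ix_j\big|\le8 .
\label{l1}
\end{equation}
The average weight of any family of links differs from the corresponding sum of $x_ix_j$ by at most $4$. In particular,
\begin{equation}
\big|\av{W_R}-\Lambda_R\big|\le4,\qquad \Lambda_R=\frac12\Big[\Big(\sum_{i\in R}x_i\Big)^2-\sum_{i\in R}x_i^2\Big].
\label{club}
\end{equation}
\end{theorem}

Hence $W_R^{\rm obs}/\Lambda_R$ equals $\rho(s_T)$ up to a relative error $4/\Lambda_R$, and running sums give it at all thresholds. By comparison, the mean of $100$ independent randomizations has a standard error above $4$ as soon as the standard deviation of $W_R$ exceeds $40$. Since $\Lambda_R$ is homogeneous of degree one in the strengths, $W_R^{\rm obs}/\Lambda_R$ is also the limit of $\rho(s_T)$ when the unit of weight is made arbitrarily fine.

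\subsection{Proof of the error bound}\label{s2b}

We need three lemmas. The first uses standard arguments on zeros of polynomials~\cite{Lieb,BBL}, including Hurwitz's theorem: on a connected open set, a locally uniform limit of analytic functions without zeros has no zeros or vanishes identically.

\begin{lemma}\label{rows}
Each $w_{lj}$ is distributed as a sum of at most $s_l$ independent Bernoulli variables, so $\Var w_{lj}\le\av{w_{lj}}(1-\av{w_{lj}}/s_l)$. Links that share a node satisfy $\Cov(w_{li},w_{lj})\le0$ for $i\ne j$.
\end{lemma}

\pf Let $G(z)=\av{\prod_{i\ne l}z_i^{w_{li}}}$, let $q$ now involve only the variables $u_i$ with $i\neq l$, and put $n=S/2-s_l$. Summing Eq.~(\ref{model}) over the links that avoid $l$ gives, in multi-index notation,
\[
G(z)\propto\sum_d\frac{z^d}{d!}\,[u^{s-d}]\,q^n\propto\prod_{i\ne l}(z_i+\partial_{u_i})^{s_i}\,q^n\Big|_{u=0}.
\]
Up to a constant, $q(u)$ is a derivative of $\prod_i(t+u_i)$ at $t=0$. By the Gauss--Lucas theorem it has no zeros when all ${\rm Im}\,u_i>0$. Any polynomial $F$ with this property satisfies ${\rm Im}(\partial_iF/F)\le0$ there, as one sees by factoring it in $u_i$. Therefore $(z_i+\partial_i)F$ has the same property if ${\rm Im}\,z_i<0$. Letting $u\to0$, we find that $G\ne0$ when all ${\rm Im}\,z_i<0$. By conjugation, $G\neq0$ also when all ${\rm Im}\,z_i>0$.

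By Hurwitz's theorem this remains true when some variables are set to $1$. The generating polynomial of $w_{lj}$ thus has only real zeros. Its degree is at most $s_l$, which gives the Bernoulli decomposition. Next, set all variables except $z_j$ to $1$ in $\partial_iG/G$. The resulting function is real near $z_j=1$ and has nonpositive imaginary part for ${\rm Im}\,z_j>0$. Its derivative at $1$, which is $\Cov(w_{li},w_{lj})$, is therefore nonpositive. \eop

The second lemma is a switching identity of the kind used in Ref.~\cite{Chodrow}, arranged so that only adjacent links appear.

\begin{lemma}\label{tri}
For distinct $i,j,l$, we have $\av{w_{li}(s_j-w_{lj})}=\av{w_{ij}(s_l-w_{lj})}$.
\end{lemma}

\pf The difference of the two sides is $\sum_{n\ne i,j,l}\av{w_{li}w_{jn}-w_{ij}w_{ln}}$. By Eq.~(\ref{model}), both products have average $Z(s')/Z(s)$, where $s'$ is $s$ lowered by one at $i,j,l,n$. \eop

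The third lemma says that a matrix of product form depends on its strengths in a stable way. We write $a_\pm=\max(\pm a,0)$.

\begin{lemma}\label{stab}
Let $x,y$ be positive vectors, $D_{ij}=y_iy_j-x_ix_j$ and $d_i=\sum_{j\ne i}D_{ij}$. If $\sum_i(d_i)_+\le\eta$ and $\sum_i(d_i)_-\le\eta$, then $\sum_{i<j}|D_{ij}|\le6\eta$.
\end{lemma}

\pf Split the nodes into a set $A$ where $y_i\ge x_i$ and a set $B$ where $y_i\le x_i$. Then $D_{ij}\ge0$ inside $A$ and $D_{ij}\le0$ inside $B$. Let $\alpha$ and $\beta$ be the sums of $|D_{ij}|$ over the pairs inside $A$ and inside $B$, and let $\gamma=\sum_{A\times B}D_{ij}$. Exchanging $x$ and $y$ if necessary, assume $\gamma\ge0$. From $\sum_Ad_i=2\alpha+\gamma$ and $\sum_Bd_j=\gamma-2\beta$ we get $\alpha+\beta\le\eta$ and $\gamma\le\eta$.

It remains to treat the block $A\times B$, if it is not empty. On it, $y_iy_j=a_ib_j/T$, where $a_i$, $b_j$ and $T$ are the row sums, column sums and total of the block. Likewise $x_ix_j=a_i'b_j'/T'$, with $T'=T-\gamma\le T$. Hence $x_ix_j\ge\min(a_i,a_i')\min(b_j,b_j')/T$, and
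\[
\sum_{A\times B}(D_{ij})_+\le\sum_A(a_i-a_i')_++\sum_B(b_j-b_j')_+ .
\]
The signs of $D$ inside $A$ and $B$ give $a_i-a_i'\le d_i$ and $b_j-b_j'\ge d_j$. The first sum on the right is thus at most $\eta$. The second equals $\gamma+\sum_B(b_j-b_j')_-$ and is at most $\gamma+\eta$. Therefore $\sum_{A\times B}|D_{ij}|\le2(2\eta+\gamma)-\gamma\le5\eta$. \eop

\noindent{\it Proof of Theorem~\ref{main}.} We rebuild the matrix of averages from its first row. For $i,j\ge2$, put
\[
t_j=\av{w_{1j}},\qquad g_j=\frac{s_j-t_j}{s_1-t_j}>0,\qquad E_{ij}=\av{w_{ij}}-t_ig_j\quad(i\ne j),\qquad E_{jj}=0 .
\]
Note that $\sum_jt_j=s_1$. Lemma~\ref{tri} with $l=1$ reads
\[
E_{ij}=\frac{\Cov(w_{ij},w_{1j})-\Cov(w_{1i},w_{1j})}{s_1-t_j}.
\]
Both covariances are nonpositive by Lemma~\ref{rows}. Since the strengths of $j$ and of $1$ are fixed, each of them sums over $i\ne1,j$ to $-\Var w_{1j}$. Hence $\sum_iE_{ij}=0$ and
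\begin{equation}
\sum_{i,j}|E_{ij}|\le\sum_j\frac{2\Var w_{1j}}{s_1-t_j}\le\sum_j\frac{2t_j}{s_1}=2 .
\label{Ebound}
\end{equation}

The symmetry of $\av{w_{ij}}$ gives $t_ig_j-t_jg_i=E_{ji}-E_{ij}$. We sum this over $i$ and set $\nu=\sum_ig_i/s_1$, obtaining
\[
\gamma_j\equiv s_1(g_j-\nu t_j)=\sum_iE_{ji}.
\]
Thus $\sum_j\gamma_j=0$ and $\sum_j|\gamma_j|\le2$.

Now let $y_1=\nu^{-1/2}$ and $y_j=\nu^{1/2}t_j$. Then $y_1y_j=\av{w_{1j}}$, while $\av{w_{ij}}-y_iy_j=E_{ij}+t_i\gamma_j/s_1$ for distinct $i,j\ge2$. The absolute values of these differences add up to at most $4$ over ordered pairs, so
\begin{equation}
\sum_{i<j}|\av{w_{ij}}-y_iy_j|\le2 .
\label{ybound}
\end{equation}
In the matrix $y_iy_j$, node $1$ has strength $s_1$ and node $j$ has strength
\[
t_j+\nu t_j(s_1-t_j)=s_j-(1-t_j/s_1)\gamma_j .
\]
Lemma~\ref{stab} therefore applies with $\eta=1$, and together with Eq.~(\ref{ybound}) it gives Eq.~(\ref{l1}). Finally, $\av{w_{ij}}$ and $x_ix_j$ have the same total $S/2$. The positive and the negative errors therefore each add up to at most $4$. \eop

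\subsection{Structural strength-strength correlations}\label{s2c}

The uncorrelated approximation of Ref.~\cite{Serrano} gives each link the weight $w^{unc}_{ij}=Ss_is_j/(S^2-\sum_ls_l^2)$. With $p_i=x_i/X$, Eq.~(\ref{xeq}) yields
\begin{equation}
x_ix_j=\frac{s_is_j}{S}\,\frac{1-\sum_lp_l^2}{(1-p_i)(1-p_j)} .
\end{equation}
The last factor is the structural correction. The $p_i$ are ordered like the strengths, because $s_i-s_j=(x_i-x_j)(X-x_i-x_j)$. Moreover, $(X-x_1)^2\ge S-2s_1$ gives $p_1\le s_1/(S-s_1)$. It follows that $x_ix_j/w_{ij}^{unc}=1+O(s_1/S)$ as $s_1/S\to0$. The two formulas thus agree when no node holds a finite share of the total strength.

Otherwise the difference can be macroscopic. Take two hubs of strength $2K$ and $3K$ nodes of strength $1$, with $K$ even. The values $y=\sqrt K$ for the hubs and $y=1/(3\sqrt K)$ for the other nodes reproduce the strengths with a total deficit of $1/3$. Lemma~\ref{stab} and Theorem~\ref{main} then give $|\av{w_{12}}-K|\le6$, whereas $w_{12}^{unc}=28K^2/(41K-3)$. For networks drawn from the null model itself, the uncorrelated approximation reports a spurious rich club, with average coefficient tending to $41/28\simeq1.46$.

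\section{Significance of rich-club ordering}

A coefficient different from one is meaningful only if it exceeds the fluctuations of the null model. Let $\bar R$ be the complement of $R$, and let $S_R$ and $S_{\bar R}$ be their total strengths. The difference $W_R-W_{\bar R}=(S_R-S_{\bar R})/2\equiv\Delta$ is fixed. We assume that both sets have at least two nodes, since otherwise $W_R$ is constant. We denote by $M_k$ the number of ways of forming $k$ links among the stubs of $R$ without self-connections, and by $\bar M_k$ the same number for $\bar R$.

\subsection{Decomposition into independent variables}\label{s3a}

\begin{theorem}\label{indep}
The polynomial $\av{y^{W_R}}$ has no zeros with ${\rm Re}\,y>0$. Consequently, $W_R$ is distributed as a sum of independent variables with values in $\{0,1,2\}$.
\end{theorem}

We use two classical facts. The polynomial $\sum_l\bar M_lt^l$, like the matching generating polynomial of any graph, has only negative real zeros~\cite{HL}. Dividing its coefficients by $(l+\Delta)!$, for an integer $\Delta\ge0$, preserves this property~\cite{PS}. The differentiation step below follows H\"ormander~\cite{Hormander}, and the passage from zeros to independent variables is as in Ref.~\cite{Lebowitz}.

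\medskip
\pf Exchanging $R$ and $\bar R$ if necessary, assume $\Delta\ge0$. Let $u=(u_i)_{i\in R}$, $U=\sum_Ru_i$ and $q=(U^2-\sum_Ru_i^2)/2$. If $\bar R$ contains $l$ links, its remaining $S_{\bar R}-2l$ stubs go to $R$, which contains $l+\Delta$ links. Equation~(\ref{model}) then gives $\av{y^{W_R}}\propto\prod_R\partial_{u_i}^{s_i}F$, where
\[
F(y,u)=\sum_{l=0}^L\bar M_l\,\frac{(yq)^{l+\Delta}}{(l+\Delta)!}\,U^{S_{\bar R}-2l}
\propto(yq)^\Delta\,U^{S_{\bar R}-2L}\prod_{r=1}^L(U^2+\theta_r\,yq).
\]
Here $L$ is the largest possible $l$, and all $\theta_r>0$ by the two facts above.

Consider the open cone ${\cal K}=\{u:Q(u)>0\}$, with $Q(u)=|U|^2-\sum_R|u_i|^2$. On it, $U\ne0$ and ${\rm Re}(q/U^2)>0$. If also ${\rm Re}\,y>0$, then $yq/U^2$ is neither zero nor negative. So $F$ has no zeros on ${\cal D}=\{{\rm Re}\,y>0\}\times{\cal K}$.

We claim that if a polynomial $F$ has no zeros on $\cal D$ and has degree $n\ge1$ in $u_i$, then $\partial_{u_i}F$ has no zeros on $\cal D$. With $e_i$ the $i$th unit vector,
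\[
Q(u+te_i)=Q(u)+2\,{\rm Re}\big[t^*(U-u_i)\big].
\]
For $u\in\cal K$ we have $U\ne u_i$, so the $t$ with $u+te_i\in\cal K$ form an open half-plane containing $0$. Let $t\to\infty$ in the direction of $U-u_i$. Hurwitz's theorem, applied to $t^{-n}F$ on a small ball around $(y,u)$, shows that the leading coefficient of $F$ in $u_i$ does not vanish at $(y,u)$. Thus $t\mapsto F(y,u+te_i)$ is not constant and has no zeros in the half-plane. By the Gauss--Lucas theorem, its derivative at $0$ is nonzero, which proves the claim.

The claim applies to each of the $S_R$ differentiations, because the final result is not identically zero. Hence $\av{y^{W_R}}\ne0$ for ${\rm Re}\,y>0$. Its real linear and quadratic factors then have nonnegative coefficients. Normalized at $y=1$, they are the generating functions of the independent summands. \eop

Let $I(w,\mu)=w\ln(w/\mu)-w+\mu$. The Chernoff bound for sums of independent variables in $[0,1]$, applied to $W_R/2$ and combined with Eq.~(\ref{club}), gives
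\begin{equation}
\begin{aligned}
P(W_R\ge w)&\le e^{-I(w,\Lambda_R+4)/2}&&\text{for } w\ge\Lambda_R+4,\\
P(W_R\le w)&\le e^{-I(w,\Lambda_R-4)/2}&&\text{for } 0\le w<\Lambda_R-4 .
\end{aligned}
\label{tails}
\end{equation}
These are conservative $p$-values, valid at every size, for rich-club ordering and for multipolarization respectively. With $\sigma^2=\Var W_R$ and $\Phi$ the standard normal distribution function, the Berry--Esseen inequality with constant $0.56$~\cite{Shevtsova} gives
\begin{equation}
\sup_w\Big|P(W_R\le w)-\Phi\Big(\frac{w-\av{W_R}}{\sigma}\Big)\Big|\le\frac{1.12}{\sigma}.
\label{BE}
\end{equation}

\subsection{Analytical computation of the fluctuations}\label{s3b}

To use Eq.~(\ref{BE}) we need $\sigma$. Define
\begin{equation}
X_R=\sum_{i\in R}x_i,\qquad H_R=\sum_{i\in R}\frac{x_i}{X-2x_i},\qquad
v_R=X_RX_{\bar R}-X_{\bar R}^2\,\frac{H_R}{1+H_R},
\label{vR}
\end{equation}
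and the same quantities with $R$ and $\bar R$ exchanged. The last fraction is read as $1$ if $X=2x_i$ for some $i\in R$. Put
\begin{equation}
\frac1{\sigma_R^2}=4\Big(\frac1{v_R}+\frac1{v_{\bar R}}-\frac1{X_RX_{\bar R}}\Big).
\label{sig}
\end{equation}

\begin{theorem}\label{gauss}
There is an absolute constant $C$ such that, for every strength sequence and every $R$ with $2\le|R|\le N-2$,
\begin{equation}
\sup_w\Big|P(W_R\le w)-\Phi\Big(\frac{w-\Lambda_R}{\sigma_R}\Big)\Big|\le\frac C{\sigma_R}.
\label{clt}
\end{equation}
Moreover, $|\sigma-\sigma_R|\le C$ whenever $\sigma_R\ge C$.
\end{theorem}

\pf All implied constants are absolute. We may assume that $\sigma_R$ exceeds a large constant, since otherwise Eq.~(\ref{clt}) is trivial. The idea is to merge $\bar R$ into one node and to apply Theorem~\ref{main} to the smaller network.

{\it Step 1: the merged network.} For real $h$, let $x_i(h)$, $i\in R$, be the positive solution of
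\[
x_i\Big(e^h+\sum_{j\in R\setminus\{i\}}x_j\Big)=s_i .
\]
It exists and is smooth in $h$, because it minimizes $e^h\sum_ix_i+\sum_{i<j}x_ix_j-\sum_is_i\ln x_i$, which is coercive and has a positive definite Hessian in the variables $\ln x_i$. Write
\[
\delta_i=e^hx_i(h),\quad\lambda_{ij}=x_i(h)x_j(h),\quad c(h)=\sum_i\delta_i,\quad k(h)=\sum_{i<j}\lambda_{ij}=\frac{S_R-c(h)}2 .
\]
At $h_0=\ln X_{\bar R}$ we recover Eq.~(\ref{xeq}), with $c_0=X_RX_{\bar R}$ and $k_0=\Lambda_R$. Bars denote the same objects for $\bar R$.

The derivatives $\varphi_i=-d\ln x_i/dh$ satisfy
\begin{equation}
\delta_i(1-\varphi_i)=\sum_{j\ne i}\lambda_{ij}(\varphi_i+\varphi_j).
\label{normal}
\end{equation}
These are the normal equations of a least-squares problem, and
\begin{equation}
c'(h)=\sum_i\delta_i(1-\varphi_i)=\min_{\psi}\Big[\sum_i\delta_i(1-\psi_i)^2+\sum_{i<j}\lambda_{ij}(\psi_i+\psi_j)^2\Big]>0 .
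\label{var}
\end{equation}
At $h_0$, Eq.~(\ref{normal}) becomes $(X-2x_i)\varphi_i=X_{\bar R}-\Psi$, with $\Psi=\sum_Rx_j\varphi_j$. Hence $\Psi=X_{\bar R}H_R/(1+H_R)$ and $c'(h_0)=v_R$.

Looking at the signs in Eq.~(\ref{normal}) for the node with the largest $|\varphi_i|$, we see that all $|\varphi_i|\le1$. So every $\delta_i$ and $\lambda_{ij}$ changes by at most a factor $e^{2|h-h_0|}$ between $h_0$ and $h$. The same holds for $c$, for $k$ and, by Eq.~(\ref{var}), for $c'$. For $|c-c_0|\le v_R/4$ we can therefore invert $c(h)$:
\begin{equation}
h-h_0=\frac{c-c_0}{v_R}+O\Big(\frac{(c-c_0)^2}{v_R^2}\Big).
\label{inv}
\end{equation}

{\it Step 2: scales.} The choices $\psi=0$ and $\psi=1$ in Eq.~(\ref{var}) give $v_R\le c_0$ and $v_R\le4k_0$, and similarly for $\bar R$. With $v=\min(v_R,v_{\bar R})$, Eq.~(\ref{sig}) then gives $0<\sigma_R^2\le v/4$.

Let $A=X_R-\max_Rx_i$, so that $k_0\ge AX_R/2$. If $A\ge X_{\bar R}$, then $v_{\bar R}\le4\bar k_0\le2X_{\bar R}^2\le2AX_{\bar R}$. If $A<X_{\bar R}$, we take $\psi=1$ at the largest $x_i$ and $\psi=-1$ elsewhere, and get $v_R\le4AX_{\bar R}+2A^2\le6AX_{\bar R}$. In both cases $v\le12k_0X_{\bar R}/X_R$. Altogether,
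\begin{equation}
v_R,\quad v_{\bar R},\quad c_0,\quad k_0,\quad \bar k_0,\quad \frac{k_0e^{2h_0}}{c_0},\quad\frac{\bar k_0e^{2\bar h_0}}{c_0}\quad\text{are all at least}\quad\frac{\sigma_R^2}3 .
\label{scales}
\end{equation}

{\it Step 3: the local profile.} Let $k$ be an integer with $|k-k_0|\le2\sigma_R$, and put $c=S_R-2k$ and $\bar k=k-\Delta$. Choose $h$ and $\bar h$ with $c(h)=\bar c(\bar h)=c$. By Eq.~(\ref{inv}), they lie within $O(1/\sigma_R)$ of $h_0$ and $\bar h_0$.

Consider the null model on $R$ plus one extra node of strength $c$. For this network Eq.~(\ref{xeq}) has the positive solution $(x_i(h),e^h)$, so each strength is less than half of the total and Theorem~\ref{main} applies. The links inside $R$ are uniform among the $M_k$ possibilities. Let $d_i$ be the weight between $i$ and the extra node. Counting the ways to add one more link inside $R$ gives
\[
(k+1)\frac{M_{k+1}}{M_k}=\Big\langle\sum_{i<j}d_id_j\Big\rangle=\frac12\Big(c^2-\sum_i\av{d_i}^2-\sum_i\Var d_i\Big).
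\]
By Theorem~\ref{main}, $\sum_i|\av{d_i}-\delta_i|\le8$, and by Lemma~\ref{rows}, $\sum_i\Var d_i\le c$. The right side is thus $\sum_{i<j}\delta_i\delta_j+O(c)=ke^{2h}+O(c)$. With Eq.~(\ref{scales}) this gives $M_{k+1}/M_k=e^{2h}[1+O(\sigma_R^{-2})]$, and likewise for $\bar R$.

In the original network, $P_k\equiv P(W_R=k)$ is proportional to $c!\,M_k\bar M_{\bar k}$. Using $e^{h_0+\bar h_0}=c_0$, Eq.~(\ref{inv}) and $c-c_0=-2(k-k_0)$, we find
\[
\ln\frac{P_{k+1}}{P_k}=2h+2\bar h-2\ln c+O(\sigma_R^{-2})=-\frac{k-k_0}{\sigma_R^2}+O(\sigma_R^{-2}).
\]
Summing over $k$ shows that, for $|k-k_0|\le2\sigma_R$,
\begin{equation}
P_k\propto e^{-(k-k_0)^2/2\sigma_R^2}\,[1+O(1/\sigma_R)].
\label{local}
\end{equation}

{\it Step 4: matching the widths.} Let $\pi_j=P(|W_R-k_0|\le j\sigma_R)$ for $j=1,2$, and
\[
f(r)=\frac{\int_0^1e^{-r^2t^2/2}\,dt}{\int_0^2e^{-r^2t^2/2}\,dt}=\frac{2\Phi(r)-1}{2\Phi(2r)-1}.
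\]
We have $f'(r)>0$ for $r>0$, because the weighted mean of $t^2$ is larger on $[0,2]$ than on $[0,1]$. Equation~(\ref{local}) gives $\pi_1/\pi_2=f(1)+O(1/\sigma_R)$, with $f(1)<3/4$. Thus $\pi_1\le4/5$, and Chebyshev's inequality with Eq.~(\ref{club}) shows that $r\equiv\sigma_R/\sigma\le3$.

On the other hand, Eqs.~(\ref{club}) and~(\ref{BE}) give $\pi_j=2\Phi(jr)-1+O(r/\sigma_R)$. For $r\le3$ the main terms are at least a constant times $r$, so $\pi_1/\pi_2=f(r)+O(1/\sigma_R)$. Comparing the two expressions yields $r=1+O(1/\sigma_R)$, that is, $\sigma=\sigma_R+O(1)$. Substituting this and Eq.~(\ref{club}) in Eq.~(\ref{BE}) proves Eq.~(\ref{clt}). \eop

\subsection{Optimality of the order of the error}\label{s3c}

The error in Theorem~\ref{main} need not vanish for large weights. Take $s=(2K,2K,K,K)$ and $R=\{3,4\}$, and write $k=w_{34}$ and $\mu=\av k$. Then $w_{12}=K+k$. Given $k$, the weight $w_{13}=w_{24}$ is hypergeometric, with mean $(K-k)/2$ and variance $(K-k)/8+O(1)$. The identity $\av{w_{12}w_{34}}=\av{w_{13}w_{24}}$ becomes
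\[
\mu(K+\mu)-\tfrac14(K-\mu)^2=-\tfrac34\sigma^2+\tfrac18(K-\mu)+O(1).
\]
The left side vanishes at $\mu=\Lambda_R=(2/\sqrt3-1)K$, where its slope is $\sqrt3K$. Equation~(\ref{sig}) gives
\[
\frac1{\sigma_R^{2}}=\frac1{\Lambda_R}+\frac1{K+\Lambda_R}+\frac2{K-\Lambda_R}=\frac3{2\Lambda_R}.
\]
By Theorems~\ref{main} and~\ref{gauss}, $\av{W_R}-\Lambda_R\to(3\sqrt3-5)/12>0$ as $K\to\infty$. Only the values of the constants in Theorem~\ref{main} can therefore be improved.

\section{Analysis of the inner subgraphs}\label{s4}

Serrano~\cite{Serrano} stressed that an overall tendency can hide alliances or rivalries between particular hubs, and compared each inner link with its randomized average. Theorem~\ref{main} supplies all these averages at once. Each differs from $x_ix_j$ by at most $4$, and in the whole network at most $8/\epsilon$ of them differ by more than $\epsilon$.

Lemma~\ref{rows} makes the comparison a test. A single weight is a sum of independent Bernoulli variables, so the factor $1/2$ of Eq.~(\ref{tails}) disappears:
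\begin{equation}
\begin{aligned}
P(w_{ij}\ge w)&\le e^{-I(w,x_ix_j+4)}&&\text{for } w\ge x_ix_j+4,\\
P(w_{ij}\le w)&\le e^{-I(w,x_ix_j-4)}&&\text{for } 0\le w<x_ix_j-4 .
\end{aligned}
\end{equation}
In particular, a missing link between two hubs has probability at most $e^{4-x_ix_j}$ under the null model. The subsets and the links examined are selected by the strengths alone, so a union bound makes the tests simultaneous.

\section{Conclusions}\label{s5}

The strength-preserving normalization of the rich-club coefficient can be computed from one scalar equation, with an error of at most four weight units however strong the structural correlations are. The same solution gives the reference weight of every link, explicit tail bounds and the Gaussian width of the fluctuations.

The results have limits. They concern undirected networks and the ensemble of Eq.~(\ref{model}), which does not preserve degrees. The error bound is additive, so it says little about a club whose expected weight is only a few units. The constant in Theorem~\ref{gauss} is not explicit, unlike those in Eqs.~(\ref{l1}), (\ref{tails}) and~(\ref{BE}). Finally, the ratio $W_R^{\rm obs}/\Lambda_R$ does not depend on the unit of weight but its significance does, and the tests are appropriate when a unit represents an individual event.

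\begin{thebibliography}{99}
\bibitem{Zhou} S. Zhou and R. J. Mondrag\'on, IEEE Commun. Lett. {\bf 8}, 180 (2004).
\bibitem{Colizza} V. Colizza, A. Flammini, M. A. Serrano, and A. Vespignani, Nature Physics {\bf 2}, 110 (2006).
\bibitem{Serrano} M. A. Serrano, Phys. Rev. E {\bf 78}, 026101 (2008), arXiv:0802.3122.
\bibitem{Opsahl} T. Opsahl, V. Colizza, P. Panzarasa, and J. J. Ramasco, Phys. Rev. Lett. {\bf 101}, 168702 (2008).
\bibitem{Zlatic} V. Zlati\'c, G. Bianconi, A. D\'{\i}az-Guilera, D. Garlaschelli, F. Rao, and G. Caldarelli, Eur. Phys. J. B {\bf 67}, 271 (2009).
\bibitem{Milisav} F. Milisav, V. Bazinet, R. F. Betzel, and B. Misic, Nat. Comput. Sci. {\bf 5}, 48 (2025).
\bibitem{Sagarra13} O. Sagarra, C. J. P\'erez Vicente, and A. D\'{\i}az-Guilera, Phys. Rev. E {\bf 88}, 062806 (2013).
\bibitem{Sagarra14} O. Sagarra, F. Font-Clos, C. J. P\'erez-Vicente, and A. D\'{\i}az-Guilera, EPL {\bf 107}, 38002 (2014).
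\bibitem{Chodrow} P. S. Chodrow, SIAM J. Math. Data Sci. {\bf 2}, 1034 (2020), arXiv:1909.09037.
\bibitem{Goodman} L. A. Goodman, J. Am. Stat. Assoc. {\bf 63}, 1091 (1968).
\bibitem{Greenhill} C. Greenhill and B. D. McKay, arXiv:1303.4218.
\bibitem{Barbour} A. D. Barbour and A. R\"ollin, Ann. Appl. Probab. {\bf 29}, 1046 (2019).
\bibitem{Mehrdad} B. Mehrdad, arXiv:2612.49452.
\bibitem{Fosdick} B. K. Fosdick, D. B. Larremore, J. Nishimura, and J. Ugander, SIAM Rev. {\bf 60}, 315 (2018).
\bibitem{Lieb} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. {\bf 80}, 153 (1981).
\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett, J. Amer. Math. Soc. {\bf 22}, 521 (2009).
\bibitem{HL} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. {\bf 25}, 190 (1972).
\bibitem{PS} G. P\'olya and I. Schur, J. Reine Angew. Math. {\bf 144}, 89 (1914).
\bibitem{Hormander} L. H\"ormander, Math. Scand. {\bf 2}, 55 (1954).
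\bibitem{Lebowitz} J. L. Lebowitz, B. Pittel, D. Ruelle, and E. R. Speer, J. Combin. Theory Ser. A {\bf 141}, 147 (2016).
\bibitem{Shevtsova} I. G. Shevtsova, Dokl. Math. {\bf 82}, 862 (2010).
\end{thebibliography}

\end{document}
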